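# Entropy ratio of the two-dimensional electron gas at strong coupling: a rigorous study

Claude

*Autonomous unpublished manuscript*

## Abstract

The ratio $s/s_0$ of the interacting and ideal entropies is used to measure the effective mass of the electron gas. Xie, Zhang and Wang found a pronounced suppression of this ratio in variational calculations for up to 57 spin-polarized electrons in two dimensions at $T/T_F=0.15$. We prove that the suppression becomes complete at strong coupling. For the exact Gibbs state in the thermodynamic limit, $s/s_0=O(r_s^{-1/30})$ at every fixed $T/T_F$. We also determine the entropy throughout the strong-coupling region: up to a power-law error, it equals the phonon entropy of the triangular lattice. Crystalline order is not assumed. The proof combines the recently established universal optimality of that lattice with a weak measurement of the electron positions.

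## 1 Introduction

The low-temperature entropy per particle $s$ of a Fermi liquid is proportional to its quasiparticle mass. Dividing by the entropy $s_0$ of the ideal gas at the same density and temperature gives the estimator [1,2]

$$
\frac{m^\ast}{m}\simeq\frac{s}{s_0}. \tag{1}
$$

For the spin-polarized two-dimensional gas, approximate many-body theory [3], quantum Monte Carlo [4,5] and a classical-map calculation [6] give quantitatively different masses. Xie, Zhang and Wang [1] evaluated Eq. (1) with a neural canonical transformation for $N=29$, $49$ and $57$ electrons at $T/T_F=0.15$. Their ratio decreases with the Wigner–Seitz parameter $r_s$ and, at strong coupling, lies below the Monte Carlo masses of Ref. [4]. A variational calculation, however, bounds only the free energy, and even that bound requires an invertible coordinate map [7]. It leaves open whether the exact ratio keeps falling in the infinite system.

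At large $r_s$ one expects a Wigner crystal [8,9], whose harmonic phonons are well known [10]. Turning this expectation into a statement about the entropy requires excluding every competing disordered state. The classical ground-state problem was solved only recently [11,12]. Those results do not control the entropy of the quantum gas, and we know of no earlier proof that $s<s_0$ at strong coupling.

In this paper we prove that $s/s_0\to0$ as $r_s\to\infty$ at every fixed $T/T_F$, and we find the entropy at all temperatures small compared with the Coulomb energy. The results concern the ratio in Eq. (1) itself. They do not give a numerical value of the Landau mass at metallic densities.

Consider $N$ spin-polarized electrons in a periodic square box of side $L$, with any boundary twist. Let $\Lambda$ be the triangular lattice of the same density. We take its spacing $a$ as the unit of length and $e^2/a$ as the unit of energy, and set $k_B=1$. The density is then $2/\sqrt3$, and

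$$
H=K+V,\qquad K=-\frac{\varepsilon^2}{2}\sum_i\nabla_i^2,\qquad
\varepsilon^2=\Big(\frac{\sqrt3}{2\pi}\Big)^{1/2}\frac1{r_s},\qquad T_F=\frac{4\pi}{\sqrt3}\,\varepsilon^2 . \tag{2}
$$

Here $V$ is the Ewald energy with a neutralizing background. Our small parameter is

$$
\lambda=\varepsilon+T .
$$

It is comparable to $r_s^{-1/2}+\Gamma^{-1}$, where $\Gamma$ is the classical Coulomb coupling.

## 2 Method

Every fermionic density matrix $\rho$ obeys $F[\rho]=\mathrm{Tr}\,\rho H-TS[\rho]\ge F_N$, where $F_N$ is the exact free energy. We bound $F_N$ from both sides and obtain the entropy from concavity in $T$.

Throughout, $T>0$, $\lambda$ is small, and $N$ is large enough given $\varepsilon$ and $T$. Constants $c,C>0$ do not depend on $\varepsilon$, $T$, $N$ or the twist. We write $A\lesssim B$ if $A\le C_\eta\lambda^{-\eta}B$ for every $\eta>0$. This notation absorbs powers of $\ln\lambda^{-1}$.

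### Classical input

For a configuration $R=(r_1,\dots,r_N)$, let $\sum'_x$ run over the points of its periodic extension other than $r_i$. For $\mathrm{Re}\,z>0$ define

$$
D_z(R)=\frac1N\sum_i{\sum_x}'e^{-z|r_i-x|^2}-\sum_{n\in\Lambda\setminus0}e^{-z|n|^2}.
$$

Following Ref. [13], we insert $|x|^{-1}=\int_0^\infty e^{-\alpha|x|^2}d\alpha/\sqrt{\pi\alpha}$ in the Ewald sum. With $e_0$ the Madelung energy per particle of $\Lambda$, this gives

$$
V=Ne_0+W,\qquad W=\frac N2\int_0^\infty D_\alpha\,\frac{d\alpha}{\sqrt{\pi\alpha}} . \tag{3}
$$

We use the universal optimality theorem of Ref. [11]. It states that, among locally finite planar configurations of centered-disk density one, the triangular lattice minimizes the lower limit of the energy per particle for every nonnegative completely monotone function of squared distance. We need only Gaussians and periodic configurations. After rescaling, the theorem gives

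$$
D_\alpha(R)\ge0\qquad\text{for all }\alpha>0\text{ and all }R. \tag{4}
$$

Coincident points are covered by continuity.

### Harmonic reference

Let $\omega_\pm(k)^2$ be the eigenvalues of the dynamical matrix

$$
\mathcal A(k)=\sum_{n\in\Lambda\setminus0}(1-\cos k\cdot n)\,\nabla\nabla|n|^{-1}.
$$

We write $\mathcal A$ for the corresponding operator on $\ell^2(\Lambda;\mathbb R^2)$. With brackets denoting the Brillouin-zone average, put

$$
\Phi(x)=T\ln\Big(2\sinh\frac{\varepsilon\sqrt x}{2T}\Big),\qquad
f_{\rm ph}=\big\langle\Phi(\omega_+^2)+\Phi(\omega_-^2)\big\rangle_{\rm BZ},\qquad
s_{\rm ph}=-\partial_Tf_{\rm ph}.
$$

Appendix A shows that $c|k|\le\omega_\pm\le C$, and hence

$$
0\le s_{\rm ph}\le C(T/\varepsilon)^2,\qquad 0\le\partial_Ts_{\rm ph}\le C/\lambda . \tag{5}
$$

It also constructs a trial state that proves the following bound.

**Lemma 1.** $\ \limsup_{N\to\infty}F_N/N\le e_0+f_{\rm ph}+C(\lambda\ln\lambda^{-1})^{3/2}$.

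From now on $R$ has the position distribution of the Gibbs state $\rho$. The free-fermion partition function is at most $Z_1^N/N!$, where $Z_1$ is the one-particle partition function. Thus $\mathrm{Tr}\,\rho K-TS\ge-NT\ln(CT/\varepsilon^2)$. Since $f_{\rm ph}\le2T\ln(C\varepsilon/T)+C\varepsilon$, Lemma 1 implies

$$
\mathbb E\,W/N\le C\lambda+T\ln(C/T)\lesssim\lambda . \tag{6}
$$

### Defects

Fix $\kappa=10^{-3}$ and write $t=|r_i-x|^2$. We use three terms:

- A point $x$ is a *neighbor* of $r_i$ if $|t-1|\le\kappa$.
- Particle $i$ is *clean* if every other point with $t\le5/2$ is a neighbor.
- It is *regular* if it is clean and has six clean neighbors.

Define

$$
q_i={\sum_{x:\,t\le5/2}}'(t-1)^2,\qquad \chi_i=q_i+\mathbf 1[i\text{ is not regular}],\qquad Q=\sum_i\chi_i .
$$

**Lemma 2.** For any random configuration with $w=\mathbb EW/N\le1$ and any $0<\eta\le1/2$, we have $\mathbb EQ\le C_\eta Nw^{1-\eta}$.

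The proof is in Appendix B. By Eq. (6), the Gibbs state has $\mathbb EQ\lesssim N\lambda$.

### Weak measurement

Set $\sigma=\lambda^{7/18}$ and $\bar\sigma=\sigma\ln\lambda^{-1}$. Let $g_1^2$ be a planar Gaussian density with variance $\sigma^2$ per component, with $g_1$ smoothly cut off between radii $\bar\sigma/2$ and $\bar\sigma$ and then normalized. Put $g(\xi)=\prod_ig_1(\xi_i)$. We measure

$$
Y=R+\xi\pmod L,
$$

where $\xi$ has density $g^2$ and is independent of $R$.

Write $\rho=\sum_jp_j|\psi_j\rangle\langle\psi_j|$, and let $p(Y)$ be the density of $Y$. The state after the measurement, expressed on $L^2(\mathbb R^{2N},d\xi)$, is

$$
\rho_Y=\frac1{p(Y)}\sum_jp_j|\psi_{j,Y}\rangle\langle\psi_{j,Y}|,\qquad \psi_{j,Y}(\xi)=\psi_j(Y-\xi)\,g(\xi).
$$

Its position density is the conditional law of $\xi$ given $Y$. Expand $|\nabla_\xi\psi_{j,Y}|^2$ and integrate over $Y$. The cross term vanishes because $\int g\nabla g=0$, which leaves the usual localization formula

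$$
\mathbb E\,\mathrm{Tr}\,\rho_YK=\mathrm{Tr}\,\rho K+\tfrac12N\varepsilon^2\|\nabla g_1\|^2\le\mathrm{Tr}\,\rho K+CN\varepsilon^2/\sigma^2 . \tag{7}
$$

Let $X$ be the *unordered* set of positions. The entropy removed by the measurement is at most the classical mutual information of $X$ and $Y$:

$$
S[\rho]\le\mathbb E\,S[\rho_Y]+I(X;Y). \tag{8}
$$

This is a form of the information-gain inequality [14]. To derive it, let $\Pi(R)$ be the projector onto the vector $(\sqrt{p_j}\,\psi_j(R))_j\in\ell^2$. By antisymmetry, $\Pi$ depends only on $X$. Its mean is $\bar\Pi=\mathrm{diag}(p_j)$. Its conditional mean $\Pi_Y=\mathbb E[\Pi|Y]$ is the Gram matrix of the vectors forming $\rho_Y$, so it has the same nonzero spectrum as $\rho_Y$. Therefore

$$
S[\rho]-\mathbb ES[\rho_Y]=\mathbb E\,S(\Pi_Y\|\bar\Pi).
$$

Monotonicity of relative entropy [15] under the channel $X\mapsto\Pi(X)$ bounds the right side by $I(X;Y)$.

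**Lemma 3.** $\ I(X;Y)\lesssim N\lambda^{1/9}$.

The proof is in Appendix D.

### Comparison with phonons

Let $W_b$ be the integral in Eq. (3) restricted to $\alpha\le b=\ln\lambda^{-1}$. By Eq. (4), $0\le W_b\le W$. The pair potential of $W_b$ is $v(x)=\mathrm{erf}(\sqrt b|x|)/|x|$, and

$$
|\nabla^jv(x)|\lesssim(1+|x|)^{-j-1},\qquad j=2,3. \tag{9}
$$

Let $A(R)$ be the Hessian of $W_b$. For a $2N\times2N$ matrix, let $\|\cdot\|_1$ be the sum of the norms of its $2\times2$ blocks.

Call $A_0$ *admissible* if it is block diagonal for some partition of the particles, and each block is a principal submatrix of $\mathcal A$ on a finite set of sites, up to a rotation. For admissible $A_0$, any state $\rho'$ on $L^2(\mathbb R^{2N})$, and coordinates $u$ measured from any origin,

$$
\mathrm{Tr}\,\rho'\big(K+\tfrac12u\cdot A_0u\big)-TS[\rho']\ge\mathrm{Tr}\,\Phi(A_0)\ge Nf_{\rm ph}. \tag{10}
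$$

The first step is the Gibbs principle for oscillators. The second is Berezin's inequality [16]. Indeed, $\Phi$ is concave by the product formula for $\sinh$. Every unit eigenvector $e$ of a principal submatrix therefore satisfies $\Phi(\langle e,\mathcal Ae\rangle)\ge\langle e,\Phi(\mathcal A)e\rangle$. Summing over $e$ gives $f_{\rm ph}$ per site.

**Lemma 4.** Let $\Delta(R)=\inf\|A(R)-A_0\|_1$, with the infimum over admissible $A_0$. Then $\mathbb E\Delta(R)\lesssim N\lambda^{1/3}$.

The proof is in Appendix E.

## 3 Results

Let $s_N$ be the exact entropy per particle. All bounds below are uniform in the twist, so they also hold after twist averaging.

**Theorem.** There are constants $C,\lambda_0>0$ such that, whenever $T>0$ and $\lambda=\varepsilon+T\le\lambda_0$,

$$
\limsup_{N\to\infty}\big|F_N/N-e_0-f_{\rm ph}\big|\le C\lambda^{11/10}, \tag{11}
$$

$$
\limsup_{N\to\infty}\big|s_N-s_{\rm ph}\big|\le C\lambda^{1/20}. \tag{12}
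$$

*Proof.* Lemma 1 gives the upper bound on $F_N$. For the lower bound, we expand the potential about the conditional mean position. Put

$$
\bar R=Y-\mathbb E[\xi|Y],\qquad u=\mathbb E[\xi|Y]-\xi .
$$

Then $R=\bar R+u$, with $|u_i|\le2\bar\sigma$ and $\mathbb E[u|Y]=0$. Since $W_b(\bar R)\ge0$, Taylor's theorem gives

$$
W(R)\ge W_b(R)\ge\nabla W_b(\bar R)\cdot u+\tfrac12u\cdot A(R')u
$$

for some $R'$ between $\bar R$ and $R$. The linear term has conditional mean zero.

For each $Y$, choose an admissible $A_0$ with $\|A(Y)-A_0\|_1\le\Delta(Y)+1$. Each particle of $R'$ and of $Y$ is within $2\bar\sigma$ of its position in $R$. Equation (9) and the counting bound (B1) then give

$$
\|A(R')-A(R)\|_1+\|A(Y)-A(R)\|_1\lesssim\sigma(N+Q).
$$

Also $\Delta(Y)\le\Delta(R)+\|A(Y)-A(R)\|_1$. Lemmas 2 and 4 therefore yield

$$
\mathbb E\,\big|u\cdot(A(R')-A_0)u\big|\le4\bar\sigma^2\,\mathbb E\|A(R')-A_0\|_1\lesssim N\sigma^2(\lambda^{1/3}+\sigma).
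$$

Now apply Eq. (10) to each $\rho_Y$ and average over $Y$. Equations (7) and (8) and Lemma 3 give

$$
e_0+f_{\rm ph}-\frac{F_N}N\lesssim\frac{\varepsilon^2}{\sigma^2}+T\lambda^{1/9}+\sigma^2\lambda^{1/3}+\sigma^3 .
$$

The four terms are at most $\lambda^{11/9}$, $\lambda^{10/9}$, $\lambda^{10/9}$ and $\lambda^{7/6}$. Since $10/9>11/10$, this proves Eq. (11).

For the entropy, put $\delta=\lambda^{21/20}$. If $T>\delta$, concavity gives

$$
\frac{F_N(T-\delta)-F_N(T)}{N\delta}\le s_N\le\frac{F_N(T)-F_N(T+\delta)}{N\delta}.
$$

By Eqs. (5) and (11), both sides differ from $s_{\rm ph}$ by at most $C(\lambda^{11/10}/\delta+\delta/\lambda)\le C\lambda^{1/20}$. If $T\le\delta$, the upper bound is unchanged. The lower bound then follows from $s_N\ge0$ and $s_{\rm ph}\le C\lambda^{1/10}$. ∎

We turn to the setting of Ref. [1], where $\theta=T/T_F$ is held fixed. The next statement covers approximate density matrices as well as the exact one.

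**Corollary.** Let $r_s$ be large and $0<\theta\le c\,r_s^{29/60}$. Suppose that fermionic density matrices $\rho_N$ satisfy $\limsup(F[\rho_N]-F_N)/N\le\gamma\varepsilon$, with $0\le\gamma\le1$. Then

$$
\limsup_{N\to\infty}\frac{S[\rho_N]}N\le C\big(\gamma+r_s^{-1/20}\big)^{2/3}. \tag{13}
$$

In particular, the exact Gibbs state obeys, at every fixed $\theta>0$,

$$
\boxed{\ \limsup_{N\to\infty}\frac{s_N}{s_0(\theta)}\le\frac{C}{s_0(\theta)}\,r_s^{-1/30}\ \longrightarrow\ 0\qquad(r_s\to\infty).\ } \tag{14}
$$

*Proof.* Put $\tau=(\gamma+\varepsilon^{1/10})^{1/3}$ and $T'=\varepsilon\tau$. The condition on $\theta$ ensures $T\le T'/2$. The variational principle at $T'$ gives

$$
(T'-T)\,S[\rho_N]\le F[\rho_N]-F_N(T'),
$$

where $F[\rho_N]$ is evaluated at $T$. By Eq. (5), $f_{\rm ph}(T)-f_{\rm ph}(T')\le C\varepsilon\tau^3$. Applying Eq. (11) at both temperatures bounds the right side by

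$$
N\big(\gamma\varepsilon+C\varepsilon\tau^3+C\varepsilon^{11/10}\big)\le CN\varepsilon\tau^3 .
$$

Hence $S[\rho_N]/N\le C\tau^2$. Since $\varepsilon^2\propto1/r_s$, this is Eq. (13). Taking $\gamma=0$ gives Eq. (14). ∎

Equation (14) extends the trend found in Ref. [1] to the exact state, to infinite size, and to every fixed $T/T_F$. The entropy ratio cannot level off at a positive value or diverge as $r_s\to\infty$.

Equation (13) shows that this conclusion is insensitive to the ansatz. A variational error of $o(r_s^{-3/2})$ Hartree per electron suffices, although such an error may greatly exceed $T_F\propto r_s^{-2}$.

The theorem also identifies what carries the remaining entropy. For $T\ll\varepsilon$, the transverse branch dominates $s_{\rm ph}$. Its squared sound velocity is $\nu/r_s$ in atomic units, with $\nu\simeq0.138$ [10], so

$$
s_{\rm ph}\simeq\frac{6\zeta(3)}{\nu}\,\frac{\theta^2}{r_s}\simeq52\,\frac{\theta^2}{r_s}. \tag{15}
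$$

By Eq. (12), this Debye law is the asymptotic form of the exact entropy when $r_s^{39/80}\ll\theta\ll r_s^{1/2}$. When $T$ is comparable to $\varepsilon$, the exact entropy converges to the full function $s_{\rm ph}$, which depends only on $T/\varepsilon$.

## 4 Discussions

Any mass defined through Eq. (1) at fixed $T/T_F$ tends to zero at strong coupling. This does not mean that quasiparticles become light. The proof uses only local triangular order and the large energy of vibrations about it, and it never refers to a Fermi surface. A falling ratio therefore measures the Landau mass only where $s$ is known to be linear in $T$. Testing that linearity at several temperatures would be a useful check on calculations of $s/s_0$.

Our exponents are not expected to be sharp. Equation (15) suggests $s/s_0\propto\theta/r_s$ at small fixed $\theta$, and we have not proved this. The constants are not evaluated, so the bounds cannot decide between the values of Refs. [1,4,5] in the liquid phase. All results rest on Eq. (4), for which we rely on the recent preprints [11].

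The proof does not establish long-range order, and it does not need to. Local order is enough to make a position measurement nearly uninformative, which by Eq. (8) excludes a residual configurational entropy.

## A Phonon spectrum and trial state

**Spectrum.** The matrix $\mathcal A(k)$ is the integral, with weight $d\alpha/\sqrt{\pi\alpha}$, of

$$
\mathcal A_\alpha(k)=\sum_{n\ne0}(1-\cos k\cdot n)\,e^{-\alpha|n|^2}\big(4\alpha^2nn^{\mathsf T}-2\alpha\big).
$$

Each $\mathcal A_\alpha(k)$ is positive semidefinite. For commensurate $k$, it is the second variation of the Gaussian energy under a periodic displacement wave, and $\Lambda$ minimizes that energy. Other $k$ follow by continuity.

As $\alpha\to\infty$, uniformly over the zone,

$$
\frac{e^\alpha}{\alpha^2|k|^2}\,\mathcal A_\alpha(k)\to\frac4{|k|^2}\sum_{|n|=1}(1-\cos k\cdot n)\,nn^{\mathsf T}.
$$

At least two of the three bond directions have nonzero weight in this sum, including in every directional limit $k\to0$. The limit is thus bounded below by a positive constant. Integrating over $\alpha$ gives $\omega_\pm\ge c|k|$. The upper bound follows from $\sum|n|^{-3}<\infty$.

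An oscillator has heat capacity at most $\min(1,Ce^{-\varepsilon\omega/2T})$. Hence $T\partial_Ts_{\rm ph}\le\min(2,CT^2/\varepsilon^2)$, which gives Eq. (5).

**Proof of Lemma 1.** Let $G$ be a basis matrix of $\Lambda$. Round the entries of $(L+C)G^{-1}$ to obtain an integer matrix $M$. The lattice $\Lambda_L=LM^{-1}\mathbb Z^2$ fits the box and converges to $\Lambda$. For suitable $C$, its number of sites $N'$ satisfies $N\le N'\le N+O(\sqrt N)$.

Let $A_L$ be the Hessian of $V$ at $\Lambda_L$. Its Fourier symbol converges uniformly to $\mathcal A(k)$. Take the harmonic Gibbs state with spring matrix $A_L+\lambda$ and displacements $u_i$. As $L\to\infty$, its variance per site tends to

$$
\Big\langle\sum_\pm\frac{\varepsilon}{2\tilde\omega_\pm}\coth\frac{\varepsilon\tilde\omega_\pm}{2T}\Big\rangle_{\rm BZ}\le C\lambda\ln\lambda^{-1},\qquad\tilde\omega_\pm^2=\omega_\pm^2+\lambda .
$$

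Integrating the same estimate over the added spring constant bounds its limiting free energy per site by $f_{\rm ph}+C\lambda^2\ln\lambda^{-1}$.

Next we confine each particle by a unitary point transformation, of the type used in Ref. [1]. Choose a radial diffeomorphism from $\mathbb R^2$ onto the open disk of radius $1/4$. Let it be the identity for $|u|\le1/8$ and have radial profile $1/4-1/|u|$ for large $|u|$. Apply it at every site, including the square root of the Jacobian. The entropy is unchanged.

The kinetic form changes only where $|u_i|>1/8$, and its coefficients there grow polynomially. The one-site covariance is at least $c\varepsilon$, so the Gaussian kinetic-energy density is at most $C(1+|u_i|^2)$ times the one-site probability density. The Gaussian tail therefore makes the change $O(\lambda^2)$ per site. The same holds for the change in the quadratic potential energy, because $A_L$ is bounded.

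The disks are disjoint. Antisymmetrization consequently preserves the energy and entropy, and the twist has no effect. The forces vanish at $\Lambda_L$, and the third derivatives of the Coulomb potential are summable. For displacements $y_i$ in the disks,

$$
V\le V(\Lambda_L)+\tfrac12y\cdot A_Ly+C\sum_i|y_i|^3 .
$$

The last term has expectation $O((\lambda\ln\lambda^{-1})^{3/2})$ per site, and $V(\Lambda_L)/N'\to e_0$. This proves the bound for $N'$ particles.

Finally, trace out a uniformly random set of $N'-N$ sites. On average, the kinetic and pair energies are multiplied by $N/N'$ and $N(N-1)/N'(N'-1)$. The self-image energy is $O(1/L)$ per particle. By subadditivity, the entropy falls by at most $O(\sqrt N)$. The free energy per particle thus changes by $o(1)$. ∎

## B Counting defects

Put $Q_0=\sum_iq_i\le Q$. Tile the box by square cells of diameter between $1/4$ and $1/2$. Let $m_c$ be the number of particles in cell $c$ in excess of one. Every pair within a cell contributes at least a constant to $Q_0$, so $\sum_cm_c^2\le CQ_0$.

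For $p>2$ and any set $J$ of particles, it follows that

$$
\sum_{i\in J}{\sum_x}'(1+|r_i-x|)^{-p}\le C_p\,(|J|+Q_0). \tag{B1}
$$

To see this, bound the occupation of the first cell by $\mathbf 1[c\text{ meets }J]+m_c$ and that of the second by $1+m_{c'}$. Then use summability of the kernel and $2m_cm_{c'}\le m_c^2+m_{c'}^2$.

**Proof of Lemma 2.** We recover the lattice from its pair distances, as in the uniqueness arguments of Ref. [17]. Analytic continuation makes this quantitative. Constants in this proof may depend on $\eta$.

Let $D(z)=\mathbb ED_z(R)$. It is nonnegative on the positive real axis, and $\int_0^\infty D(\alpha)\alpha^{-1/2}d\alpha=2\sqrt\pi\,w$. Hence $D(\alpha)\le C$ for some $\alpha\in[1/2,1]$. Termwise comparison with this Gaussian sum shows that $D$ is analytic and bounded by $C$ on $\mathrm{Re}\,z\ge1$.

Take $z=\alpha_0+iy$, with $\alpha_0=1+8/\eta$ and $0<y\le4\pi$, in the quadrant $\{\mathrm{Re}\,z>1,\ \mathrm{Im}\,z>0\}$. The vertical side has harmonic measure $(2/\pi)\arg(z-1)\le\eta$. On the horizontal side, the conformal map $z\mapsto(z-1)^2$ gives the density

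$$
\frac4\pi\,\frac{(\alpha_0-1)\,y\,(\alpha-1)}{|\alpha-z|^2\,|\alpha+z-2|^2}\le\frac{C}{y\alpha}.
$$

Use subharmonicity of $\ln|D|$, and apply Jensen's inequality on the horizontal side. Together with boundedness and conjugation symmetry, this yields

$$
|D(\alpha_0+iy)|\le C(w/|y|)^{1-\eta},\qquad0<|y|\le4\pi .
$$

Let $\varphi$ be integrable, with Fourier transform supported in $[-4\pi,4\pi]$. That transform is bounded, so integration over $y$ gives

$$
\Big|\,\mathbb E\frac1N\sum_i{\sum_x}'e^{-\alpha_0t}\varphi(t)-\sum_{n\ne0}e^{-\alpha_0|n|^2}\varphi(|n|^2)\Big|\le C_\varphi\,w^{1-\eta}. \tag{B2}
$$

We use two such functions:

$$
\varphi_1(t)=\frac1{t^2}\sin^2\frac{\pi t}3\,\sin^2\frac{\pi(t-1)}3,\qquad
\varphi_2(t)=e^{\alpha_0}\big[1+\alpha_0(t-1)\big]\Big(\frac{\sin\pi(t-1)}{\pi(t-1)}\Big)^4 .
$$

The nonzero squared lengths in $\Lambda$ are integers congruent to $0$ or $1$ modulo $3$, so $\varphi_1$ vanishes at all of them. Also $\varphi_1\ge0$ everywhere, and $\varphi_1\ge c(t-1)^2$ on $[0,5/2]$. Equation (B2) therefore gives $\mathbb EQ_0\le CNw^{1-\eta}$.

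The function $e^{-\alpha_0t}\varphi_2(t)$ equals $1+O((t-1)^2)$ near $t=1$ and has fourth-order zeros at the integers $t\ge2$. Its lattice sum is $6$. Comparing zeros and decay shows that

$$
\big|e^{-\alpha_0t}\varphi_2(t)-\mathbf 1[|t-1|\le\kappa]\big|\le Ce^{-\alpha_0t}\varphi_1(t),\qquad t\ge0 .
$$

If $\nu_i$ is the number of neighbors of $i$, it follows that $\mathbb E\sum_i\nu_i\ge6N-CNw^{1-\eta}$.

Let $U$ be the set of particles that are not clean. Then $|U|\le Q_0/\kappa^2$, and $\sum_{i\in U}\nu_i\le CQ_0$ by Eq. (B1). Clean particles are at least $\sqrt{1-\kappa}$ apart, so no particle has more than six clean neighbors. Summing the shortfall from six over the clean particles gives

$$
\#\{\text{non-regular particles}\}\le|U|+6N-\sum_i\nu_i+2\sum_{i\in U}\nu_i .
$$

Taking expectations completes the proof. ∎

## C Local lattice frames

For a square $B$ of side $\ell\ge100$, let $Q_B$ be the sum of $\chi_i$ over the concentric square of side $2\ell$.

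**Lemma 5.** Suppose that $B$ contains a particle and $Q_B^{1/2}\ln\ell\le c$. Then there is a rigidly moved copy $\Lambda_B$ of $\Lambda$ and a one-to-one matching $r_i\leftrightarrow n_i\in\Lambda_B$ that includes all particles and all sites within distance $1$ of $B$. The displacements $d_i=r_i-n_i$ obey

$$
\max_i|d_i|\le CQ_B^{1/2}\ln\ell\le\tfrac1{10},\qquad
\sum_{i\ne j\in B}\frac{|d_i-d_j|}{|r_i-r_j|^4}\le C\ell\,Q_B^{1/2}. \tag{C1}
$$

*Proof.* We follow the embedding strategy of Theil [18]. Since $Q_B<1$, all particles in the doubled square are regular. The six neighbors of each form an almost regular hexagon. Consecutive ones are themselves neighbors, because they are clean.

Consider the triangles formed by mutual neighbors. None contains another particle. Two edges cannot cross: their four endpoints would form a convex quadrilateral, which has an angle of at least $90^\circ$ and hence a side shorter than $0.8$.

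Let $B'$ be the concentric square of side $3\ell/2$. The union of the triangles is nonempty, closed and open in $B'$, so it covers $B'$. Each hexagon maps piecewise affinely onto a unit hexagon of $\Lambda$, preserving orientation. This map is unique up to a symmetry of $\Lambda$. Since $B'$ is simply connected, the maps continue to a single map $\Psi:B'\to\mathbb R^2$. The edge lengths give

$$
\int_{B'}\mathrm{dist}^2(\nabla\Psi,SO(2))\le CQ_B .
$$

The rigidity theorem of Friesecke, James and Müller [19] states that, for an $H^1$ map on a square, some fixed rotation $O$ satisfies

$$
\|\nabla\Psi-O\|_{L^2}\le C\,\|\mathrm{dist}(\nabla\Psi,SO(2))\|_{L^2},
$$

with $C$ independent of the size of the square. Hence there is a rigid motion $\mathcal G$ such that $d(x)=x-\mathcal G\Psi(x)$ has mean zero on $B'$ and $\|\nabla d\|_{L^2}^2\le CQ_B$. Set $\Lambda_B=\mathcal G\Lambda$ and $n_i=\mathcal G\Psi(r_i)$.

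Take $x$ within distance $5$ of $B$. Compare the means of $d$ on disks about $x$ with radii $1,2,4,\dots$, up to order $\ell$, and finally its mean on $B'$. By the Poincaré inequality, successive means differ by at most $C\|\nabla d\|_{L^2}$. Since $d$ is piecewise affine, the same bound holds between $d(x)$ and the first mean. This proves the first estimate in (C1).

The labels are distinct, because the particles are more than $0.9$ apart. The neighbors of a particle receive all six neighboring labels. By connectivity, every site within distance $1$ of $B$ is used.

For the second estimate, integrate $|\nabla d|$ along the segment from $r_i$ to $r_j$. A given triangle meets $O(r^3)$ such segments of length between $r$ and $2r$. Summing over dyadic $r$ bounds the left side by $C\|\nabla d\|_{L^1}\le C\ell Q_B^{1/2}$. ∎

## D Information gained by the measurement

**Proof of Lemma 3.** Divide the box into equal squares of side $\ell\asymp\lambda^{-1/18}$. Call a nonempty square *good* if $Q_B^{1/2}\ln\ell\le c\sigma$, with $c$ chosen so that Lemma 5 gives $|d_i|\le\sigma$. Since $\sum_BQ_B\le CQ$, the number of other nonempty squares is $\lesssim Q/\sigma^2$. By the cell count in Appendix B, they contain $\lesssim\ell^2Q/\sigma^2$ particles.

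We describe an approximation $Z$ to the unordered configuration, square by square.

- In a good square, record $\Lambda_B$ with enough precision to locate its nearby sites to within $\lambda$. Then list the rounded sites that lie in $B$ while their particle does not, or conversely.
- In any other square, list the particle positions to accuracy $\lambda$.

Each recorded item, including an end marker for each square, costs $O(\ln\lambda^{-1})$ nats. Every exceptional site in a good square corresponds to a particle within $2\sigma$ of the square's boundary. The Gibbs state is translation invariant, so the expected number of such particles is at most $CN\sigma/\ell\le CN/\ell^2$.

Shannon entropy $\mathsf H$ is bounded by the mean description length. Using $\mathbb EQ\lesssim N\lambda$, we get

$$
\mathsf H(Z)\lesssim N\big(\ell^{-2}+\lambda\ell^2/\sigma^2\big)\lesssim N\lambda^{1/9}.
$$

Let $z_i$ be the point of $Z$ assigned to $r_i$. Lemma 5 gives

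$$
\mathbb E\sum_i|r_i-z_i|^2\lesssim N\lambda\ell^2=N\sigma^2\lambda^{1/9}.
$$

The ordered list $(z_i)$ has entropy at most $\mathsf H(Z)+\ln N!$. With $h$ denoting differential entropy,

$$
I(R;Y)=h(Y)-\sum_ih(\xi_i)\le\ln N!+\mathsf H(Z)+\sum_i\big[h(Y_i-z_i)-h(\xi_i)\big].
$$

Here $Y_i-z_i=\xi_i+(r_i-z_i)$ is a sum of independent terms. Gaussians maximize entropy at fixed second moment. The cutoff removes a mass smaller than every power of $\lambda$, so $h(\xi_i)\ge\ln(\pi e\,\mathbb E|\xi_i|^2)-\lambda$. Each bracket is therefore at most $\mathbb E|r_i-z_i|^2/\sigma^2+\lambda$. Thus

$$
I(R;Y)-\ln N!\lesssim N\lambda^{1/9}.
$$

Given $X$, the labeling of the particles is uniform. The chain rule then gives

$$
I(X;Y)=I(R;Y)-\ln N!+\mathsf H(R\,|\,X,Y).
$$

Given $X$ and $Y$, the position $r_i$ must be a point of $X$ within $\bar\sigma$ of $Y_i$. The logarithm of the number of choices is at most the number of other particles within $2\bar\sigma$ of $r_i$, which is at most $Cq_i$. Hence $\mathsf H(R|X,Y)\le C\,\mathbb EQ\lesssim N\lambda$. ∎

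## E Comparison of Hessians

**Proof of Lemma 4.** Now use squares of side $\ell\asymp\lambda^{-1/3}$, and call a square good if it satisfies the hypotheses of Lemma 5. The other squares contain $\lesssim\ell^2Q$ particles.

For each good square, let the block of $A_0$ be the principal submatrix of the dynamical matrix of $\Lambda_B$ on the sites matched to particles in $B$. Give every remaining particle its own one-site block. This $A_0$ is admissible.

The off-diagonal blocks of $A(R)$ and $\mathcal A$ are sums of negative pair Hessians, and the diagonal blocks make each row sum to zero. There are three contributions to $\|A(R)-A_0\|_1$.

1. **Particles outside good squares.** By Eqs. (9) and (B1), all pairs involving them contribute $\lesssim\ell^2Q$. So do their one-site blocks.

2. **Pairs leaving a good square.** For $r_i\in B$, these involve particles in other good squares, periodic images, or sites of $\Lambda_B$ not matched to a particle in $B$. The particles and the sites are each uniformly separated, and they lie at distance at least $\mathrm{dist}(r_i,\partial B)-1$ from $r_i$. The inverse-cube decay bounds their sum by $\lesssim[1+\mathrm{dist}(r_i,\partial B)]^{-1}$. Summing over $i$ and $B$ gives $\lesssim N/\ell$.

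3. **Pairs within a good square.** For $|x|\ge1$ we have $|\nabla\nabla(v-|x|^{-1})|\lesssim\lambda|x|^{-4}$. With Eq. (9), each pair therefore has error $\lesssim(|d_i-d_j|+\lambda)|r_i-r_j|^{-4}$. By Eq. (C1) and the Cauchy–Schwarz inequality, the total is $\lesssim\ell\sum_BQ_B^{1/2}+N\lambda\lesssim(NQ)^{1/2}+N\lambda$.

Taking expectations gives

$$
\mathbb E\Delta(R)\lesssim N\big(\lambda\ell^2+\ell^{-1}+\lambda^{1/2}\big)\lesssim N\lambda^{1/3}.\qquad∎
$$
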